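# Strange attractors in a branching model of neural network dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced models of neural networks allow one to ask precisely when collective activity becomes chaotic. For the mean-field cortical branching model (CBM), the evidence for a chaotic phase has so far been numerical. Here we prove that the model is chaotic, without computer assistance. For in-degree one and every refractory period $\tau\ge2$, we find parameter windows in which a rescaled iterate converges to the Hénon family with zero Jacobian. A positive-measure set of branching parameters $\kappa$ then gives a strange attractor made of admissible orbits. We also show that, for every finite in-degree, strange attractors occur arbitrarily close to the critical point $\kappa=1$ at all sufficiently long refractory periods. For in-degree at least two, this places chaos in the range where all synaptic weights are probabilities.

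## 1. Introduction

The quasicriticality hypothesis holds that cortical networks operate near a transition between decaying and self-sustained activity [1, 2]. The CBM is the model in which this hypothesis was formulated. Its mean-field approximation is a polynomial map whose dimension is the refractory period. Besides an ordered and a disordered phase, the map has an oscillatory phase, originally called quasiperiodic [1]. It is natural to ask whether this phase contains chaos, and how close to criticality the chaos can lie.

Williams-García and Nicolis [3] examined the case of in-degree one and refractory period two. Their computations show period doubling, positive Lyapunov exponents from $\kappa\approx3.6740$, and some narrow chaotic windows at smaller $\kappa$. They found no admissible initial conditions beyond $\kappa\approx3.6761$. They also suggested that the map lies in a different universality class from the Hénon map, and that similar chaos occurs at higher in-degree. A later study [4], which adds inhibition, likewise describes a period-doubling route to chaos and discusses physical and non-physical chaotic regimes. We know of no proof of chaos for any of these maps.

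We give such a proof by two routes. The first is a homoclinic tangency to the quiescent state, a phenomenon familiar from the delayed logistic map [5]. We establish it by a convexity argument valid in every dimension, and then adapt the classical rescaling near a tangency [6, 7] to a non-invertible saddle. The second is a form of shear-induced chaos [8, 9]: the size of a burst of activity depends on its timing within one time step, and a long refractory period amplifies this dependence. Our proof that the dependence never vanishes extends an idea of Ushiki [10] to a non-invertible map. On both routes, the final step is a theorem of Wang and Young [11].

## 2. The Cortical Branching Model in the Mean-Field Approximation

Let $k\ge1$ be the in-degree, $\tau\ge2$ the refractory period and $p_{\sf s}$ the probability of spontaneous activation. Fix weights $p_1,\dots,p_k>0$ with sum $1$. The densities $x_n$ of active nodes and $q_n$ of quiescent nodes obey [1]

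$$
x_{n+1}=q_nf(x_n),\qquad q_n=1-\sum_{j=0}^{\tau-1}x_{n-j},\tag{1}
$$

where

$$
f=1-(1-p_{\sf s})g,\qquad g(x)=\prod_{i=1}^k(1-\kappa p_ix).
$$

We write $F$ for the resulting map of $z=(x_n,\dots,x_{n-\tau+1})$. The map of [3] is the case $k=1$, $\tau=2$. We take $p_{\sf s}=0$ until Section 3.6.

### 2.1 Admissible initial conditions

We call an orbit *admissible* if it stays in the open simplex $\Sigma=\{z_i>0,\ \sum z_i<1\}$. For $\tau=2$ this is stronger than staying in the unit square. The Jacobian of $F$ is $\pm f(z_1)$, and $F$ is injective where $f(z_1)\ne0$. Hence iterates of $F$ are embeddings on any set whose orbits are admissible.

We say that $F$ has a *strange attractor* if two conditions hold. First, some iterate maps a closed box of admissible initial conditions into its interior. Second, the attractor so obtained carries an ergodic Sinai–Ruelle–Bowen (SRB) measure with one positive Lyapunov exponent and all others negative. Such chaos is observable: a set of initial conditions of positive Lebesgue measure has the statistics of this measure and shares its positive exponent [12].

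A *horseshoe* is a compact hyperbolic invariant subset of $\Sigma$ with positive topological entropy. We use the standard cone criterion [13] in the following form.

**(H)** Let $J_1,\dots,J_s$ be disjoint compact subintervals of an interval $J$, and let $D$ be the unit ball. Suppose that, in coordinates $(\theta,y)$, the iterate $F^{L_i}$ maps $J_i\times D$ into $\mathbb R\times\frac12D$ and sends its two ends to opposite sides of $J\times D$. Suppose also that $|\partial\theta'/\partial\theta|\ge4$, while the other three blocks of the derivative have norm at most $1/4$. Then each bi-infinite sequence of indices is followed by exactly one orbit. These orbits form a hyperbolic set of entropy at least $\log s/\max L_i$.

### 2.2 Admissible parameter values

The numbers $\kappa p_i$ are probabilities when $\kappa\le1/\max p_i$. For $k\ge2$ this range contains an interval above the critical value $\kappa=1$. For $k=1$, values $\kappa>1$ are a formal extension of the model, the one studied in [3]. To cover both cases we put

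$$
\bar\kappa=\max\{2,\ 1/\max_i p_i\}.
$$

## 3. Results

Let $\mathcal H_a(\xi,y)=(a-\xi^2+y_1,\,0)$, with $y\in\mathbb R^{\tau-1}$, denote the Hénon family with zero Jacobian.

**Theorem 1.** Let $k=1$ and $\tau\ge2$. There is $\kappa_h\in(2,5)$, with $3<\kappa_h<7/2$ if $\tau=2$, such that the following hold.

- (a) On intervals $I_N$ accumulating at $\kappa_h$ from below, suitable iterates of $F$ converge in $C^3$, after rescaling, to $\mathcal H_a$.
- (b) For all large $N$, $F$ has a strange attractor for a set of $\kappa\in I_N$ of positive Lebesgue measure.
- (c) $F$ has a horseshoe for every $\kappa\ge5$, and for every $\kappa\ge7/2$ if $\tau=2$.

**Theorem 2.** Fix any in-degree $k\ge1$ and any weights.

- (a) For every $\kappa\in(1,\bar\kappa)$ there is $c>0$ such that, for all large $\tau$, $F$ has a horseshoe of entropy at least $c(\log\tau)/\tau$.
- (b) For every $\delta>0$ and all large $\tau$, $F$ has a strange attractor for a set of $\kappa\in(1,1+\delta)$ of positive Lebesgue measure.

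We prove Theorem 1 in Sections 3.1–3.2 and Theorem 2 in Sections 3.3–3.5.

### 3.1 The quiescent fixed point and its instability

Let $k=1$ and $\kappa>1$. The origin has eigenvalues $\kappa,0,\dots,0$, and its local stable manifold is $z_1=0$. Poincaré's parametrization of its unstable manifold is

$$
\phi(t)=\big(X(t),X(t/\kappa),\dots,X(t/\kappa^{\tau-1})\big).
$$

Here $X(t)=t+O(t^2)$ is entire in $t$ and analytic in $\kappa$, and

$$
X(\kappa t)=\kappa X(t)Q(t),\qquad Q(t)=1-\sum_{j=0}^{\tau-1}X(t/\kappa^j).
$$

It follows that

$$
Q(\kappa t)=Q(t)\big(1-\kappa X(t)\big)+X(t/\kappa^{\tau-1}).\tag{2}
$$

If $\kappa t$ is the first positive zero of $Q$, then $X>0$ on $(0,\kappa t]$, so (2) forces

$$
\kappa X(t)>1.\tag{3}
$$

**Lemma 1.** There is $\kappa_h$, in the range given in Theorem 1, at which the first positive zero of $Q$ is a nondegenerate minimum. The value of this minimum is positive for $\kappa$ slightly below $\kappa_h$. For $\kappa$ as in Theorem 1(c), $Q$ has a first positive zero, and it is simple.

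*Proof.* Let $t_1\le\infty$ be the first positive zero of $X'$, and let $Y=\sup_{[0,t_1)}X$. Use $y=X(t)\in[0,Y)$ as a coordinate and set

$$
w_j(y)=X(t/\kappa^j),\qquad S=\sum_{j=0}^{\tau-1}w_j,\qquad \gamma(y)=X(\kappa t)=\kappa y(1-S(y)).
$$

The function $w_j$ is the $j$th iterate of $w_1$. Moreover $w_1'>0$, $w_1(y)<y$ for $y>0$, and $\gamma\circ w_1$ is the identity.

*Convexity.* We have

$$
\gamma''=-2\kappa S'-\kappa yS'',\qquad w_1''=-(\gamma''\circ w_1)\,(w_1')^3 .
$$

Thus $w_1''(0)>0$. If $w_1''$ had a first zero $y_0$, then $S$ would be convex on $[0,y_0]$. This would give $\gamma''<0$ there, and hence $w_1''(y_0)>0$, a contradiction. So $w_j''>0$ for $j\ge1$, $S''>0$ and $\gamma''<0$ throughout $[0,Y)$.

By (2), the function $\psi(y)=Q(\kappa t)$ equals $(1-S)(1-\kappa y)+w_{\tau-1}$. Therefore

$$
\psi''=(\kappa y-1)S''+2\kappa S'+w_{\tau-1}''>0\qquad\text{for }1/\kappa\le y<Y.\tag{4}
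$$

*The curve turns when $\kappa\ge2$.* Suppose that $t_1=\infty$. Then $X$ increases, $Q>0$, $\gamma'>0$, and $S\to1-1/\kappa$ as $y\to Y$. On the other hand,

$$
\gamma'=\kappa(1-2S)-\kappa(yS'-S),
$$

and $yS'-S$ is positive and increasing. So $\gamma'$ has a limit smaller than $2-\kappa\le0$, a contradiction.

Hence $t_1<\infty$, and $\gamma$ attains its maximum $Y$ at $y_c=X(t_1/\kappa)$. Since $\gamma''(y_c)<0$, the zero $t_1$ of $X'$ is simple. Consequently

$$
M(\kappa)=\min_{0\le t\le\kappa t_1}Q(t)=\min_{[0,Y]}\psi
$$

is continuous on $[2,\infty)$.

We also have $S(Y)>1-2/\kappa$. Otherwise $Y/y_c=\kappa(1-S(y_c))\ge2$, and convexity gives $y_cS'(y_c)\le S(Y)-S(y_c)$. This would imply $\gamma'(y_c)\ge\kappa(1-S(Y))>0$.

*The sign of $M$.* For $\kappa=2$ we have $X(2t)\le2X(t)(1-X(t))\le1/2$ up to the first zero of $Q$. By (3) there is no such zero, so $M(2)>0$.

For $\kappa\ge5$ there is $y<Y$ with $S(y)=1/2$. At this point $w_{j+1}\le(2/\kappa)w_j$, so $y\ge(1-2/\kappa)/2$. Hence

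$$
\psi(y)\le1-y-\gamma(y)\le1-\frac{\kappa^2-4}{4\kappa}<0 .
$$

Now let $\tau=2$, so that $\psi=1-y-\gamma$. Since $w_1>y/\kappa$, we have $\psi>1-(1+\kappa)y(1-y)$ for $y>0$. Thus $M>0$ for $2\le\kappa\le3$.

For $\kappa\ge7/2$ we have $2Y>S(Y)>3/7$, so $Y>1/5$. The number $w=w_1(1/5)<1/5$ satisfies $1/5\ge\frac72w(1-2w)$. This gives first $w<0.1$ and then $w<0.08$. Therefore $\gamma(1/5)>0.7\cdot0.72>1/2$, whence $Y>1/2$ and $w_1(1/2)<1/5$. Finally,

$$
\psi(1/2)<\tfrac12-\tfrac74\cdot\tfrac3{10}<0 .
$$

*Conclusion.* Let $\kappa_h$ be the first zero of $M$ in $[2,\infty)$. At $\kappa_h$, the first zero $y_*$ of $\psi$ exceeds $1/\kappa$ by (3). At $t=t_1$,

$$
\frac{d}{dt}Q(\kappa t)=(\kappa Y-1)\frac{dS}{dt}+\frac{dw_{\tau-1}}{dt}>0,
$$

so the minimum is not attained at this endpoint. By (4), $y_*$ is a nondegenerate interior minimum. For $\kappa<\kappa_h$, its continuation has value at least $M(\kappa)>0$. When $M<0$, (3) and (4) show that the first zero of $\psi$ is simple. ∎

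### 3.2 Relation to the Hénon map

The following version of the rescaling near a tangency [6, 7] needs neither invertibility nor linearizability at the saddle. It also allows the tangency to unfold with zero speed.

**Lemma 2.** Let $T_\kappa$ be a real-analytic family of maps in dimension at least two. Assume the following at $\kappa=\kappa_*$.

1. There is a fixed point with a simple eigenvalue $\sigma>1$ and all other eigenvalues of modulus less than $\sigma^{-2}$. Let $u$ be a defining function of its local stable manifold.
2. A point $z_*$ of the unstable manifold is sent to the local stable manifold by $T^n$, and $T$ is a local diffeomorphism along the backward orbit of $z_*$. At $z_*$, the function $u\circ T^n$ has nonzero differential, and its restriction to the unstable manifold has a nondegenerate critical point.
3. For $\kappa$ on one side of $\kappa_*$, the corresponding critical value $\mu(\kappa)$ has the sign that $u$ has on the local unstable branch leading to $z_*$.

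Then, on intervals accumulating at $\kappa_*$ from that side, rescaled iterates of $T$ converge to $\mathcal H_a$ in $C^3$ on bounded sets, jointly in $(\xi,y,a)$.

*Proof.* Choose analytic coordinates $(u,v)$ that straighten the two local manifolds and linearize the unstable one. On a small complex polydisc, with an adapted norm,

$$
u'=\sigma u\,(1+O(|v|)),\qquad |v'|\le\rho|v|,\qquad \rho|\sigma|^2<1 .
$$

An orbit starting at $(\sigma^{-N}w,v)$, with $w$ and $v$ small, therefore satisfies

$$
u_N=w\,E_N(w,v,\kappa),\qquad |v_N|\le\rho^N .
$$

Here $E_N$ is the product of the $N$ factors $1+O(|v_j|)$, and it is holomorphic on a fixed domain. Since $u_j=O(|\sigma|^{j-N})$ and $v_j=O(\rho^j)$, it converges uniformly to a function $E(v,\kappa)$ close to $1$.

Move $z_*$ backward and increase $n$, so that $z_*=(t_*,0)$ with $t_*>0$ small and $T^nz_*$ is close to the saddle. Near $z_*$ write $T^n(t,v)=(\Delta,V)$. Then $T^{n+N}$ is given by

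$$
t'=wE_N(w,V,\kappa),\qquad w=\sigma^N\Delta(t,v,\kappa),\qquad v'=O(\rho^N).\tag{5}
$$

At $z_*$ we have $\Delta_t=0$, $\Delta_{tt}\ne0$ and $\Delta_v\neq0$. Let $t_c(\kappa)$ be the critical point of $\Delta(\cdot,0,\kappa)$. By analyticity, $\mu(\kappa)$ vanishes to some finite order $l\ge1$ at $\kappa_*$.

As $\kappa$ leaves $\kappa_*$ on the given side, $\sigma^N\mu$ passes from $0$ to $3t_*$. So there is $\kappa_N$ at which (5) sends $(t_c,0)$ to a point with $t'=t_c$. The difference $\delta_N=\kappa_N-\kappa_*$ is exponentially small. The value $w_N=\sigma^N\mu(\kappa_N)$ tends to $w_*=t_*/E_*$, where $E_*$ is the value of $E$ at $T^nz_*$.

Put $\epsilon=\sigma(\kappa_N)^{-N}$ and

$$
\kappa=\kappa_N+\epsilon\delta_N\alpha,\qquad t=t_c(\kappa)+\epsilon\xi,\qquad v=\epsilon^2\eta .
$$

Since $N\delta_N\to0$, we have $\sigma(\kappa)^N=\epsilon^{-1}(1+o(\epsilon))$. Also $\mu(\kappa)=\mu(\kappa_N)(1+l\epsilon\alpha+o(\epsilon))$. Hence

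$$
w=w_N+\epsilon\big(lw_*\alpha+\tfrac12\Delta_{tt}\xi^2+\Delta_v\cdot\eta+o(1)\big).
$$

Expanding (5) to first order gives

$$
\xi'=E_*\big(lw_*\alpha+\tfrac12\Delta_{tt}\xi^2+\Delta_v\cdot\eta\big)+\beta\xi+o(1),\qquad \eta'=O(\rho^N\epsilon^{-2})=o(1),
$$

where $\beta=w_*\,\partial_t(E\circ V)$ is a constant. The errors are uniform on bounded complex sets, so Cauchy's estimates give $C^3$ convergence. Affine changes of $\xi$, $\eta$ and $\alpha$ turn the limit into $\mathcal H_a$. ∎

We next recall the main theorem of [11]. Its first hypothesis is given here in a standard sufficient form [14].

**Theorem (Wang–Young).** Let $B$ be the product of a compact interval $I$ and a closed ball. Let $\mathcal F_a:B\to\operatorname{int}I$ be a $C^3$ family, and put $P_a=\mathcal F_a(\cdot,0)$. Suppose that at $a=a^*$:

- $P_{a^*}$ has negative Schwarzian derivative, nondegenerate critical points and only repelling periodic orbits, and the orbits of its critical values stay away from the critical set;
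- each critical value moves with $a$ at a speed different from that of the point which keeps its itinerary;
- $\partial_y\mathcal F_{a^*}\ne0$ at each critical point.

Then every family of embeddings $B\to B$ sufficiently close to $(\mathcal F_a,0)$ in $C^3$, jointly in phase and parameter, has an SRB measure for a set of $a$ of positive measure.

For $\mathcal H_a$, take $B=[-1.6,1.6]\times\{|y|\le0.01\}$, and let $a^*\approx1.5437$ be the real root of $a^3-2a^2+2a-2$. Let $p(a)$ be the positive fixed point of $P_a=a-\xi^2$. Then $P_{a^*}^2(0)=-p$, so the critical orbit lands on the repelling point $p\approx0.84$. This gives the first hypothesis. The second holds because

$$
\frac d{da}\big(P_a^2(0)+p\big)=1-2a+\frac1{1+2p}<0,
$$

and the third is immediate. Maps close to $\mathcal H_a$ contract all two-dimensional areas, so every exponent except the first is negative. We may then pass to an ergodic component, which is again an SRB measure. Thus **Lemma 2 produces strange attractors whenever the orbits of its boxes are admissible.**

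*Proof of Theorem 1.* Take $\kappa=\kappa_h$ and $z_*=\phi(t_0)$, where $t_0$ is the first positive zero of $Q$. The backward orbit of $z_*$ lies in $\Sigma$. The point $z_*$ itself has positive coordinates with sum $1$, and $F^\tau z_*=0$. Near $z_*$,

$$
z_1\circ F^\tau=\kappa^\tau z_1\,q_0q_1\cdots q_{\tau-1},
$$

where $q_0=1-\sum z_i$ and all the other factors are positive. Lemma 1 therefore verifies the hypotheses of Lemma 2, which gives (a).

Now follow an orbit from one of the boxes until its return. It stays in $\Sigma$ until it comes near $z_*$. After that step, every $q_n$ is positive, so the $x_n$ keep a constant sign. This sign is positive, since $t'>0$ at the return. Hence $q_0>0$ as well, and the orbit is admissible. This gives (b).

For (c), the zero of $Q$ is simple, so (5) holds with $\Delta_t\ne0$. Let $J$ be a short interval about $t_*$, and put $v=\rho^{N/2}y$. For large $N$, the iterates $F^{n+N}$ and $F^{n+N+1}$ stretch two disjoint subintervals across $J$. Their expansion is of order $\sigma^N$, and the other derivatives are $O(\sigma^N\rho^{N/2})=o(1)$. Criterion (H) applies, and admissibility follows as before. ∎

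### 3.3 The final size of a burst

From now on, $k$ is arbitrary and $1<\kappa<\bar\kappa$. Write $f(x)=\kappa x\,r(x)$, so that $r(0)=1$. Until the first nodes recover, (1) reduces to the planar map

$$
G(q,x)=\big(qg(x),\,qf(x)\big).
$$

We now use $\phi(t)=(Q(t),X(t))$ for the entire parametrization of the unstable curve of $(1,0)$. It satisfies $G(\phi(t))=\phi(\kappa t)$ and $X(t)=t+O(t^2)$. The *burst of phase* $\theta$ is the orbit $(Q_n,X_n)=\phi(\kappa^ne^\theta)$, $n\in\mathbb Z$. Note that $X_n=Q_{n-1}-Q_n$.

For real $\theta$, induction from $n=-\infty$ gives

$$
Q_n>0,\qquad X_n>0,\qquad Q_n+X_n<1,\qquad \kappa p_iX_n<1 .
$$

The last inequality is clear if $\kappa p_i\le1$. If $\kappa<2$, it follows from $X_{n+1}\le\kappa X_n(1-X_n)\le\kappa/4$. Since $\sum X_n\le1$, the sequence $Q_n$ decreases to $q_\infty=\prod_n g(X_n)\in(0,1)$.

The bound $g(x)\le e^{-\kappa x}$ gives $\log q_\infty+\kappa(1-q_\infty)\le0$. The concave function $\log q+\kappa(1-q)$ vanishes at $q=1$. At $q=\kappa^{-2}$ it equals $2\sinh(\log\kappa)-2\log\kappa>0$. Therefore

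$$
\Phi(\theta,\kappa):=\log q_\infty<-2\log\kappa.\tag{6}
$$

In particular $\kappa q_\infty<1$. So $X_n$ decays exponentially as $n\to\pm\infty$, uniformly on a complex neighbourhood of any real $(\theta,\kappa)$. It follows that $\Phi$ and

$$
W(\theta,\kappa)=\sum_{n\in\mathbb Z}\left[\log\Big(1+\frac{(1-Q_n)(Q_n-q_\infty)}{q_\infty}\Big)+\log r(X_n)\right]\tag{7}
$$

are analytic. Both have period $\log\kappa$ in $\theta$.

**Lemma 3.** For every $\kappa\in(1,\bar\kappa)$, the function $\Phi(\cdot,\kappa)$ is not constant.

*Proof.* Suppose that $q_\infty\equiv q_*$. Near $(q_*,0)$, the limit of $q$ under iteration of $G$ is a holomorphic function, equal to $q$ when $x=0$. Its level set through $(q_*,0)$ is a holomorphic disc $\Gamma$, which is a graph over $x$. The map $G$ acts on $\Gamma$ with multiplier $\kappa q_*\in(0,1)$. By assumption, $\Gamma$ contains an arc of $\phi(\mathbb R_+)$.

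*Reduction to a polynomial.* The irreducible germs of analytic curves in $\mathbb C^2$ form a one-dimensional complex manifold, with base-point map $\iota$. Every nonconstant holomorphic map from a connected Riemann surface to $\mathbb C^2$ lifts uniquely through $\iota$.

Let $\mathcal S$ be the component that contains the lift of $\phi$. It also contains $\Gamma$. It is noncompact, because $\iota$ is nonconstant, and it receives a nonconstant map from $\mathbb C$. By uniformization, $\mathcal S$ is $\mathbb C$ or $\mathbb C^*$.

Lifting $G\circ\iota$ gives a holomorphic map $P:\mathcal S\to\mathcal S$ with $\iota\circ P=G\circ\iota$. It has fixed points with multipliers $\kappa$ and $\kappa q_*$.

The preimages under $G$ of a point $(q',x')$ satisfy $q=q'+x'$ and $f(x)=x'/(q'+x')$. For a point of $\Gamma$ with small $x'\ne0$, there are $k$ of them, all regular. Hence $P$ takes an open set of values at most $k$ times, and Picard's theorem shows that $P$ is rational.

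Rational self-maps of $\mathbb C^*$ are monomials, and affine maps have constant derivative. Neither kind has two fixed points in $\mathcal S$ with different multipliers. So $\mathcal S=\mathbb C$, and $P$ is a polynomial of degree $d\ge2$.

*A growth estimate.* Write $\iota=(A,B)$ and $H=A+B$. Then

$$
A=H\circ P,\qquad B=H-H\circ P,\qquad A\circ P=A\,g(B).
$$

In particular, $H$ is a nonconstant entire function. Near infinity there is a holomorphic map $\omega(z)\sim e^{2\pi i/d}z$ with $P\circ\omega=P$. It satisfies $A\circ\omega=A$ and $g(B\circ\omega)=g(B)$. Put

$$
K=B\circ\omega-B=H\circ\omega-H .
$$

If $K\equiv0$, then $\iota\circ\omega=\iota$, and uniqueness of lifts makes $\omega$ the identity. So $K\not\equiv0$, and therefore

$$
\frac{g(B+K)-g(B)}{K}\equiv0 .
$$

The left side is a polynomial in $(B,K)$ of total degree $k-1$, and its coefficient of $B^{k-1}$ is nonzero. For $k=1$ this is already a contradiction. For $k\ge2$, the usual bound on the roots of a polynomial gives $|B|\le C(1+|K|)$.

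Let $\mathcal M(R)=\max_{|z|\le R}|H|$. For large $R$, we obtain $|H\circ P|\le C(1+\mathcal M(2R))$ on $|z|=R$, and hence on the whole disc. The image of this disc under $P$ contains a disc of radius $cR^2$. Thus

$$
\mathcal M(cR^2)\le C\big(1+\mathcal M(2R)\big).
$$

But Schwarz's lemma gives $\mathcal M(2R)\le|H(0)|+O(1/R)\,\mathcal M(cR^2)$. So $H$ is bounded, a contradiction. ∎

The finiteness of $k$ matters here. In the limit $g(x)=e^{-\kappa x}$, the final size solves $q_\infty=e^{-\kappa(1-q_\infty)}$ and is independent of the phase.

### 3.4 From one burst to the next

Fix a real point $(\theta_0,\kappa_0)$, and write $\Phi(\theta_0,\kappa_0)=-\ell\log\kappa_0$. By (6), $\ell>2$. Put $m=\lfloor\tau/2\rfloor$, and introduce coordinates by

$$
z_1=\kappa^{-m}e^\theta,\qquad (z_2,\dots,z_\tau)=\kappa_0^{-\tau/4}y,\qquad \|y\|_\infty\le1 .
$$

**Lemma 4.** There are constants $c,\eta>0$ and a complex neighbourhood $\mathcal U$ of $(\theta_0,\kappa_0)$ with the following property. For all large $\tau$ and all integers $L$ with $|L-\ell\tau|\le\eta\tau$, the map $F^L$ takes the form

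$$
\theta'=h_L(\theta,\kappa)+O(e^{-c\tau}),\qquad y'=O(e^{-c\tau}),
$$

where

$$
h_L=\theta+L\log\kappa+\tau\Phi+W.\tag{8}
$$

The estimates are uniform for $(\theta,\kappa)\in\mathcal U$ and complex $\|y\|_\infty\le1$. For real data, all the $x_n$ and $q_n$ generated along the way are positive.

*Proof.* Let the initial time be $-m$, and take $\eta<\ell-2$. Define an approximate orbit by

$$
\hat q_n=1-\sum_{j=0}^{\tau-1}X_{n-j}=1+Q_n-Q_{n-\tau},\qquad \hat x_{-m}=z_1,\qquad \hat x_{n+1}=\kappa\,\hat q_n\,r(X_n)\,\hat x_n .
$$

If $\mathcal U$ is small, the real parts of $Q_n$, $\hat q_n$ and $r(X_n)$ are bounded below by a positive constant, independently of $n$ and $\tau$. The exponential tails of the burst give

$$
\log\hat x_n=n\log\kappa+\min\{\max(n,0),\tau\}\,\Phi+O(1).
$$

Since $\ell>2$, shrinking $\mathcal U$ and $\eta$ ensures that, for large $\tau$:

- $|\hat x_n|\le\kappa_0^{-\tau/3}$ for $m\le n\le L-m$;
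- $|X_n|\le\kappa_0^{-\tau/3}$ for $|n|\ge m$;
- $|1-Q_n|\le\kappa_0^{-\tau/3}$ for $n\le-m$.

For $n\le m$, the ratios $\hat q_j/Q_j=1+(1-Q_{j-\tau})/Q_j$ show that $\hat x_n/X_n=1+O(\kappa_0^{-\tau/3})$. Thus $\hat x_n=X_n+O(\kappa_0^{-\tau/3})$ for all $-m\le n\le L-m$.

Write the true orbit as $x_n=\hat x_ne^{d_n}$. Then $d_{-m}=0$ and

$$
d_{n+1}-d_n=\log\frac{q_n}{\hat q_n}+\log\frac{r(x_n)}{r(X_n)} .
$$

As long as $|d_j|\le\kappa_0^{-\tau/5}$ for $j\le n$, the right side is bounded by

$$
C\sum_{j=-m}^n|X_j||d_j|+C\tau\kappa_0^{-\tau/4}.
$$

The last term includes the effect of the initial data $y$. Summing over $O(\tau)$ steps and applying Gronwall's inequality gives

$$
|d_{n+1}|\le C\tau^2\kappa_0^{-\tau/4}\prod_{j\in\mathbb Z}\big(1+C\tau|X_j|\big)=\kappa_0^{-\tau/4}e^{O(\log^2\tau)}<\kappa_0^{-\tau/5}.
$$

The bound therefore holds throughout. This proves the positivity statement. Since $L-m-\tau\ge m$, it also gives $y'=O(\kappa_0^{-\tau/12})$.

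Finally,

$$
\theta'=\theta+L\log\kappa+\sum_{n\in\mathbb Z}\log\big(\hat q_nr(X_n)\big)+O(e^{-c\tau}).
$$

Up to exponentially small errors, $\hat q_n$ equals $Q_n$ for $n<m$, and equals $1+q_\infty-Q_{n-\tau}$ for $n\ge m$. Shifting the index in the second range gives

$$
\sum_n\log\hat q_n=\sum_{n=m-\tau}^{m-1}\log\big[Q_n(1+q_\infty-Q_n)\big]+O(e^{-c\tau}).
$$

The identity $Q(1+q_\infty-Q)=q_\infty+(1-Q)(Q-q_\infty)$, together with (7), now yields (8). ∎

*Proof of Theorem 2(a).* Take $\kappa_0=\kappa$. By Lemma 3, we can choose $\theta_0$ with $\Phi_\theta\neq0$. Let $J$ be a short interval about $\theta_0$, with $|J|<\frac12\log\kappa$. On $J$ we have $|\partial_\theta h_L|\ge c\tau$.

There is $\eta'>0$ such that, whenever $|L-\ell\tau|\le\eta'\tau$, the map $h_L$ sends a subinterval $J_L\subset J$ onto a fixed, slightly larger interval $J'\supset J$. The intervals $J_L$ are disjoint, because $h_{L+1}=h_L+\log\kappa$. By Cauchy's estimates, the derivatives of the error terms in Lemma 4 are exponentially small.

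So (H) applies with at least $\eta'\tau$ branches and return times $O(\tau)$. The resulting orbits are admissible by Lemma 4. ∎

### 3.5 Along the route to chaos near the critical point

To obtain attractors, we need a nondegenerate fold of $h_L$ that moves with $\kappa$. The extrema of $\Phi$ could be degenerate, but the next estimate makes this harmless.

**Lemma 5.** As $\varepsilon=\log\kappa\to0$, we have $W_\theta=O(\varepsilon)$ and $\Phi/\varepsilon\to-2$, uniformly in real $\theta$.

*Proof.* Put $1-Q(\varepsilon^2s)=\varepsilon U(s)$ and $X(\varepsilon^2s)=\varepsilon^2V(s)$. Then

$$
U(s)=\varepsilon\sum_{j\ge0}V(s/\kappa^j),\qquad V(s)=s\prod_{j\ge1}\big(1-\varepsilon U(s/\kappa^j)\big)\,r\big(\varepsilon^2V(s/\kappa^j)\big).
$$

Induction over discs whose radii grow by the factor $\kappa$ gives $V=s(1+O(|s|))$ and $U=O(|s|)$. These bounds hold on a disc $|s|\le s_0$ that does not depend on $\varepsilon$.

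The passage from $s$ to $\kappa s$ is a consistent one-step scheme, with step $\varepsilon$ in the time $\log s$, for the system

$$
\dot U=V,\qquad \dot V=V(1-U).
$$

By Montel's theorem, $(U,V)$ converges on the disc to the unique holomorphic solution with $U(0)=0$ and $V\sim s$. This solution is

$$
U=\frac{2s}{2+s},\qquad V=\frac{4s}{(2+s)^2}.
$$

Convergence of one-step schemes extends this limit to $|s|\le s_1$, $|\arg s|\le1$, for any fixed $s_1$.

Choose $s_1$ so large that $|U-2|$ and $|V|$ are below $1/100$ near $|s|=s_1$. While $|U-2|\le1/4$ and $|V|\le1$, we have

$$
|V(\kappa s)|=|V(s)|\,\big|1+\varepsilon(1-U)+O(\varepsilon^2)\big|\le\kappa^{-1/2}|V(s)| .
$$

The total remaining change of $U$ is then at most $3/100$, so these conditions persist. Hence $|V|\le C\min(|s|,|s|^{-1/2})$ in the whole sector. Taking $s_1$ arbitrarily large gives $(1-q_\infty)/\varepsilon\to2$.

It also follows that

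$$
|1-Q|\le C\varepsilon\min(|s|,1),\qquad |Q-q_\infty|\le C\varepsilon\min(1,|s|^{-1/2}).
$$

Each term of (7) is thus $O\big(\varepsilon^2\min(|s|,|s|^{-1/2})\big)$. Summing along a geometric progression of ratio $e^\varepsilon$ gives $W=O(\varepsilon)$ for $|\operatorname{Im}\theta|\le1$. Cauchy's estimate completes the proof. ∎

*Proof of Theorem 2(b).* We may assume that $\delta<1$, and that $1+W_\theta>0$ for $1<\kappa<1+\delta$.

*Choice of base point.* The function $e(\kappa)=\max_\theta\Phi/\log\kappa$ is locally Lipschitz. It is less than $-2$ by (6), and it tends to $-2$ as $\kappa\to1$. So $e'(\kappa_0)$ exists and is nonzero for some $\kappa_0\in(1,1+\delta)$. Let $\theta_0$ maximize $\Phi(\cdot,\kappa_0)$. At $(\theta_0,\kappa_0)$,

$$
\chi:=\Phi_\kappa+\ell/\kappa_0=e'(\kappa_0)\log\kappa_0\ne0 .
$$

By Lemma 3, there are an odd $j$ and $c_0>0$ such that

$$
\Phi(\theta,\kappa_0)=\Phi(\theta_0,\kappa_0)-c_0(\theta-\theta_0)^{j+1}+\cdots .
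$$

*First rescaling.* Put $\kappa=\kappa_0+\nu/\tau$ and $L=\ell\tau+O(1)$. Uniformly for bounded complex $\nu$,

$$
h_L(\theta_0,\kappa)-\theta_0=A_L+\chi\nu+O(1/\tau),\qquad A_L=(L-\ell\tau)\log\kappa_0+W(\theta_0,\kappa_0).
$$

This expression has a real zero $\nu_\tau=-A_L/\chi+O(1/\tau)$.

The affine function $b(\nu)=1+W_\theta+\nu\Phi_{\theta\kappa}$, with derivatives taken at $(\theta_0,\kappa_0)$, is not identically zero. The numbers $A_L$ form an arithmetic progression with a fixed step. We can therefore choose $L$ so that $\nu_\tau$ is bounded and $b(\nu_\tau)$ stays away from zero. It suffices to prove the theorem along a subsequence of any given sequence $\tau\to\infty$, so we may assume that $b(\nu_\tau)\to b\ne0$.

Set

$$
\lambda=\tau^{-1/j},\qquad \theta=\theta_0+\lambda\xi,\qquad \nu=\nu_\tau+\lambda a/\chi .
$$

By Lemma 4 and Taylor expansion of (8), the map $R_\tau=F^L$ converges in these coordinates to

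$$
(\xi,y)\mapsto\big(P_a(\xi),0\big),\qquad P_a(\xi)=a+b\xi-c_0\xi^{j+1}.
$$

The convergence is uniform for bounded complex $(\xi,a)$ and $\|y\|_\infty\le1$.

*A tangency in the limit.* The polynomial $P_a$ is concave. Its only real critical point $\xi_c$ is nonzero, since $b\ne0$, and is therefore nondegenerate.

Let $a_1$ be the parameter at which $\xi_c$ is fixed. For $a\ge a_1$ there is a fixed point $p_a<\xi_c$ with $P_a'(p_a)>1$. For $a>a_1$, a backward orbit of $\xi_c$ converges to $p_a$ along the increasing branch.

The analytic function $P_a^2(\xi_c)-p_a$ is positive at $a_1$ and negative for large $a$. So it changes sign at some $a_*>a_1$. Moreover $(P_a^2)''(\xi_c)\ne0$ there, because $P_a(\xi_c)>\xi_c$.

*A tangency at finite $\tau$.* By padding with zeros, regard all the maps $R_\tau$ as acting on one Banach space $\mathbb R\times\ell^\infty$. Cauchy's estimates give $C^2$ convergence on a smaller domain. The saddle and compact pieces of its invariant manifolds depend continuously on the map in $C^2$ [15].

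Hence, for large $\tau$ and $a$ near $a_*$, the map $R_\tau$ has a saddle with one eigenvalue near $P_a'(p_a)$ and all others near zero. The splitting function along its unstable manifold has a nondegenerate critical point. The critical value is analytic in $a$ and takes both signs, so it has a zero of odd order.

Now fix $\tau$. By the positivity in Lemma 4, $R_\tau$ is a local diffeomorphism, and the orbits involved are admissible. All hypotheses of Lemma 2 therefore hold at this zero. The Wang–Young theorem gives strange attractors for a positive-measure set of $a$. Since $\kappa$ is affine in $a$ and $\kappa=\kappa_0+O(1/\tau)$, the theorem follows. ∎

### 3.6 Spontaneous activation

Criterion (H) and the Wang–Young hypothesis are open conditions on finitely many iterates, on compact subsets of $\Sigma$. The horseshoes, and the existence of positive-measure sets of $\kappa$ with strange attractors, therefore persist for all sufficiently small $p_{\sf s}>0$. How small $p_{\sf s}$ must be depends on $\tau$ and on the chosen window or value of $\kappa$.

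## 4. Conclusions

We have proved that the mean-field CBM has observable chaos made of admissible orbits. This holds for the two-dimensional map of [3], with $3<\kappa<7/2$, and for in-degree one at every longer refractory period. That map also has a horseshoe for every $\kappa\ge7/2$. Admissible chaotic orbits thus continue beyond $\kappa\approx3.6761$, although the horseshoes have zero area and escape random sampling.

Near $\kappa_h$, the cross-term and the variable Jacobian disappear under rescaling. The local route to chaos there is that of the strongly dissipative Hénon family, rather than a new universality class.

For every finite in-degree, long refractory periods produce horseshoes throughout $1<\kappa<\bar\kappa$, and strange attractors arbitrarily close to $\kappa=1$. Chaos therefore does not depend on pushing the synaptic weights beyond their probabilistic range.

The results have limits. The windows we construct are small, we give no explicit bound on the refractory period required in Theorem 2, and we do not identify our attractors with the one observed numerically near $\kappa=3.674$. Whether the chaos survives in finite stochastic networks remains open.
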